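# Dynamical structure factor and interference of the gapless modes in the supersolid of the extended Bose-Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The supersolid of the one-dimensional extended Bose-Hubbard model has gapless density modes at $k=2\pi n$, where $n$ is the filling. They have been explained only for a crystal with one empty sublattice. We solve the model in a large-filling limit that contains the supersolid, the superfluid and the transition between them. We prove that the dynamical structure factor converges to an explicit function, with weight down to zero frequency at $k=2\pi n$ in both phases. Bosonization, controlled by $1/n$, then gives the exponent and amplitude of the threshold singularity. The amplitude is proportional to $\cos^2\pi M$, where $M$ is the staggered density, so the mode repeatedly goes dark as the crystal melts although it never acquires a gap. For $1/2<n<3/2$, we prove that an extinction is unavoidable on finite antiperiodic rings.

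## I. Introduction

Lattice bosons with contact repulsion $U$ and near neighbor repulsion $V$ offer a simple setting in which crystalline order competes with superfluidity. In one dimension, simulations find a supersolid (SS) when the period-two density wave is doped at $V>U/2$. It turns into a superfluid (SF) as the hopping $t$ grows [2], and parts of the phase diagram phase separate [3].

Grémaud and Batrouni [1] computed the dynamical structure factor $S(k,\omega)$ of the SS numerically. They found gapless modes at $k=2\pi(n-1)$ for $n$ slightly above one and explained them with an effective spin-1/2 chain. That mapping requires an empty sublattice, so it fails as the crystal melts. They saw the modes fade near the SF and left their fate open.

The twist argument of Yamanaka, Oshikawa and Affleck [4] guarantees a low-lying state at $k=2\pi n$, but does not say whether the density couples to it. Luttinger liquid theory [5] gives the form of the singularity, but not its exponent or amplitude. Two-field descriptions exist near integer filling [6] and for an Ising transition coupled to phonons [7]. To our knowledge, none gives the weight of these modes through the SS.

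Here we obtain that weight. It is governed by interference between phase slips on neighboring bonds. This is the Aharonov-Casher effect known from Josephson chains [8], with the spontaneous density wave playing the role of the gate charge.

Section II rewrites the model as two interleaved chains. Section III proves the limiting form of $S(k,\omega)$. Section IV derives the interference law; it is a field-theoretic derivation, not a mathematical proof. Section V proves an extinction theorem that covers the fillings of Ref. [1], and Section VI concludes.

## II. Model and methods

### A. The model Hamiltonian

We place $N=nL$ bosons on a ring of even length $L$, with

$$H=-t\sum_xB_x+\frac U2\sum_xn_x(n_x-1)+V\sum_xn_xn_{x+1},\tag{1}$$

where $B_x=a_x^\dagger a_{x+1}+\mathrm{h.c.}$ and $t>0$. By the Perron-Frobenius theorem, the ground state $\Omega$ is unique and translation invariant. With $\rho_k=\sum_xe^{ikx}(n_x-n)$,

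$$S(k,\omega)=\frac1L\sum_j|\langle j|\rho_k|\Omega\rangle|^2\,\delta(\omega-E_j+E_0).\tag{2}$$

Let $W=\exp(\frac{2\pi i}L\sum_xxn_x)$. The state $W\Omega$ has momentum $2\pi n$. Since $|B_x|\le n_x+n_{x+1}$, its mean energy is at most $E_0+4\pi^2tn/L$ [4]. At noninteger filling the mode is therefore never gapped, and the question is its weight in Eq. (2).

### B. Two interleaved chains

Write $2n=m+\nu$, with $m$ an integer and $0<\nu<1$. Define

$$g=V-U/2,\qquad \sigma_x=n_x+n_{x+1}-m .$$

Up to a constant, which we drop, $H=Q+H'$ with

$$Q=\frac U4\sum_x\sigma_x(\sigma_x-1),\qquad H'=\sum_x(g\,n_xn_{x+1}-tB_x).\tag{3}$$

Large $U$ restricts $\sigma_x$ to the *allowed* values 0 and 1. A boson hopping across bond $x$ moves one unit of $\sigma$ between $x-1$ and $x+1$. The $\sigma_x$ with even and odd $x$ thus form two hard-core chains, each at density $\nu$.

We denote the corresponding unit-amplitude hopping operator by $F_x$. Its expectation in a Fermi sea of density $\nu$ is

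$$c(\nu)=\frac2\pi\sin\pi\nu .$$

We consider any sequence of parameters along which $\nu$ converges and

$$L\to\infty,\qquad n\to\infty,\qquad \frac{tn}U\to0,\qquad\frac{gn}t\to\gamma\in(0,\infty).\tag{4}$$

No relation between $L$ and $n$ is imposed, so the thermodynamic limit may be taken first. Set

$$t_c=\frac{\pi gn}{\sin\pi\nu},\qquad y=\min\Big(1,\frac{c(\nu)}{2\gamma}\Big)=\lim\min\Big(1,\frac t{t_c}\Big),\qquad J=tny.\tag{5}$$

## III. Supersolid phase

### A. The structure factor

Let $\nu_*\approx0.371$ be the root of $\tan\pi\nu=2\pi\nu$ in $(0,1/2)$. Put $k_F=\pi\min(\nu,1-\nu)$, and let $\bar k$ be the distance from $k$ to $\pi\mathbb Z$.

**Theorem 1.** *Suppose $\nu_*<\nu<1-\nu_*$. In the limit (4), for each fixed $x$,*

$$\frac{\langle(n_0-n)(n_x-n)\rangle}{n^2}\to(-1)^x(1-y^2).\tag{6}$$

*In the sense of weak convergence of measures in $k$ and $\omega/tn$,*

$$4\cos^2\frac k2\;S(k,\omega)\to\frac1{2\pi}\int_{|k_F-\bar k|}^{k_F+\bar k}d\alpha\;\delta(\omega-4J\sin\bar k\sin\alpha).\tag{7}$$

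The limit is thus a crystal with staggered density $M\simeq n\sqrt{1-t^2/t_c^2}$ for $t<t_c$, and is uniform for $t\ge t_c$. In both cases the lower edge of the continuum is

$$\omega_-(k)=4J\sin\bar k\;|\sin(\bar k-k_F)| .$$

It vanishes at $k=0,\ \pi,\ \pm2\pi n$ and $\pi\pm2\pi n$, and the weight reaches down to each of these points. Both sublattices are heavily occupied here, so the modes do not rely on empty sites. Section IV shows how the spectra of the two phases differ on the finer scale $\omega\sim J/n$.

### B. Proof of Theorem 1

Set $tn=1$. Then $U\to\infty$ and $g=(\gamma+o(1))/n^2$.

**1. Convexity.** Define

$$e(\nu')=\min_{0\le z\le1}\,[\gamma z^2-z\,c(\nu')].$$

At $\nu'=\nu$ the unique minimizer is $z=y$. We claim that $e$ lies strictly above its tangent at $\nu$ at every other point of $[0,1]$.

The function $-e$ equals $c^2/4\gamma$ for $c\le2\gamma$ and $c-\gamma$ otherwise. It is therefore strictly increasing and concave in $c^2$, and it suffices to show that $\sin^2\pi\nu'$ lies strictly below its tangent at $\nu$. This last function is strictly concave on $[1/4,3/4]$ and convex on the two remaining intervals. Only the endpoints $\nu'=0,1$ need checking, and they give exactly $\nu_*<\nu<1-\nu_*$.

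**2. Upper bound on the energy.** Fix a large even $\ell$ and cut the ring into blocks of even length between $\ell$ and $2\ell$. In each block, put equal numbers of particles on the two chains, at density $\nu+O(1/\ell)$. Choose these numbers so that each chain has $N-mL/2$ particles in total. Within each block, use the ground states of the two open hard-core chains.

On the first site of every block, fix the boson number to be $\lfloor n+n\sqrt{1-y^2}\rfloor$. The relation $n_{x+2}-n_x=\sigma_{x+1}-\sigma_x$ then determines all occupations, consistently from block to block. They equal $n\pm n\sqrt{1-y^2}+O(\ell)$, which is positive for large $n$.

This state has $N$ bosons, $Q=0$, and energy per site $\gamma y^2-yc(\nu)+O(1/\ell)+o(1)$. Hence

$$\limsup E_0/L\le e(\nu).\tag{8}$$

**3. The constraint.** Since $H'\ge-2L$, Eq. (8) gives

$$\langle\sigma_x(\sigma_x-1)\rangle=O(1/U).$$

Thus $\sigma_x$ is allowed with probability tending to one, and other values contribute $o(1)$ to $\langle\sigma_x^2\rangle$. Because $n_x\le m+\sigma_x$, the variables $(n_x/n)^2$ are uniformly integrable.

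**4. The local state.** Consider local operators of the two hard-core chains that conserve both particle numbers. They are spanned by matrix units $O=|\eta'\rangle\langle\eta|$ on intervals $[a,b]$. We lift such an $O$ to a boson operator $\hat O$ as follows.

- If $(\sigma_a,\dots,\sigma_b)=\eta$, then $\hat O$ changes $n_{a+1},\dots,n_b$ so that this string becomes $\eta'$. Conservation of both numbers keeps $n_a$, $n_{b+1}$ and $N$ fixed.
- Otherwise, or if an occupation would become negative, $\hat O$ gives zero.

Extend the lift linearly. It commutes with $Q$, and by step 3 the choice of interval affects $\hat O\Omega$ only by $o(1)$.

Let $z_x=\min(1,\sqrt{n_xn_{x+1}}/n)$. On locally allowed configurations, the following hold as $n\to\infty$.

- $z_x^2$ changes by $O(1/n)$ from one bond to the next, and under any fixed $\hat O$.
- The lift preserves products wherever $z_0$ is bounded away from zero.
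- Between such configurations, $tB_x=z_x\hat F_x+o(1)$.

Pass to a subsequence along which $\langle f(z_0)\hat O\rangle$ converges for every continuous $f$ and local $O$. The limit has the form

$$\int P(dz)\,f(z)\,\langle O\rangle_z,$$

where $P$ is the limiting law of $z_0$. By the first two properties, $\langle\cdot\rangle_z$ is a translation-invariant state of the two chains for $P$-almost every $z>0$. Put $\nu_z=\langle\sigma_0\rangle_z\in[0,1]$, also for $z=0$. Then $\int P(dz)\nu_z=\nu$.

After a Jordan-Wigner transformation, $\langle F_0\rangle_z$ is the integral of $2\cos p$ against a momentum distribution between 0 and 1. Therefore $\langle F_0\rangle_z\le c(\nu_z)$. Equality forces every mode of both chains to be full for $|p|<\pi\nu_z$ and empty otherwise, so the state is then the product of two Fermi seas.

Using $Q\ge0$, step 3 and step 1,

$$\liminf\frac{E_0}L\ge\int P(dz)\,[\gamma z^2-z\langle F_0\rangle_z]\ge\int P(dz)\,e(\nu_z)\ge e(\nu).$$

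By Eq. (8), all these inequalities are equalities. Step 1 then gives $\nu_z=\nu$ and $z=y$ almost surely, and the state is the product of Fermi seas. The limit does not depend on the subsequence.

On allowed configurations, $n_0+n_1=2n+O(1)$ and $n_x-n=(-1)^x(n_0-n)+O(|x|)$. Together with $z_0\to y$, this proves Eq. (6).

**5. Dynamics.** Let $G=H-E_0$ and $\mathcal LO=[-y\sum_xF_x,O]$. We claim that

$$\langle u|\big(G\hat O-\widehat{\mathcal LO}\big)|\Omega\rangle\to0\tag{9}$$

for every fixed local $O$ and every sequence $u$ with $\|u\|$ and $\|Gu\|$ bounded.

We have $G\hat O\Omega=[H',\hat O]\Omega$. Let $\Pi$ project onto allowed values of $\sigma$ on $[a-2,b+2]$. By step 3, we may replace $\Omega$ by $\Pi\Omega$ on the right. The commutator with the $g$ term is $O(gn)=O(1/n)$. By step 4,

$$\Pi[H',\hat O]\Pi\,\Omega=\widehat{\mathcal LO}\,\Omega+o(1).$$

The remainder is $(1-\Pi)[H',\hat O]\Pi=X_1+X_2$, where $X_j$ is a uniformly bounded local operator that creates $j$ values $\sigma=-1$ or $2$. Each such value costs $U/2$, so $[Q,X_j]=\frac{jU}2X_j$. Hence

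$$\frac{jU}2\langle u|X_j|\Omega\rangle=\langle Gu|X_j|\Omega\rangle-\langle u|[H',X_j]|\Omega\rangle .$$

The right side is bounded by step 3. Since $U\to\infty$, Eq. (9) follows.

Now put $\tilde\sigma_x=\sigma_x-\nu$. For the free chains, $\|\mathcal L^j\tilde\sigma_0\|\le4^j$. For $s>4$, the local operator

$$O=\sum_{j<r}s^{-j-1}(-\mathcal L)^j\tilde\sigma_0$$

therefore solves $(\mathcal L+s)O=\tilde\sigma_0$ up to an error of norm at most $(4/s)^r$. Apply Eq. (9) with $u=(G+s)^{-1}\tilde\sigma_x\Omega$, and then let $r\to\infty$. It follows that $\langle\tilde\sigma_x(G+s)^{-1}\tilde\sigma_0\rangle$ converges to its value for the free chains. The total weight $\langle\tilde\sigma_0^2\rangle$ also converges. These transforms determine the measure, so the structure factor of $\sigma$ converges weakly.

Finally, $\sum_xe^{ikx}\tilde\sigma_x=(1+e^{-ik})\rho_k$, so that structure factor is $4\cos^2(k/2)S(k,\omega)$. Its limit is the particle-hole continuum of one free chain at momentum $2k$. By particle-hole symmetry we may fill $|p|<k_F$. A transition $p\to p+2\bar k$ costs $4J\sin\bar k\sin\alpha$ with $\alpha=p+\bar k$, and Pauli exclusion restricts $\alpha$ to $[\,|k_F-\bar k|,\,k_F+\bar k\,]$. This is Eq. (7). ∎

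## IV. The gapless modes across the SS-SF transition

### A. Weight of the modes

We keep the regime of Theorem 1, take $U/tn\to\infty$ first, and assume $\nu\ne1/2$ and $t\ne t_c$. The two chains lock together beyond a length $1/\kappa$ of order $n$.

Let $M=|\langle n_0-n_1\rangle|/2$ be the exact staggered density of an ordered state. Define $v=4J\sin\pi\nu$ and the following parameters.

| Phase | $\kappa$ | $\beta$ |
|---|---|---|
| SS | $M/[\pi(n^2-M^2)]$ | $\sqrt{1-\cot^2\pi\nu}$ |
| SF ($M=0$) | $\sqrt{1-t_c/t}\,/(\pi n)$ | $1$ |

The sound velocity is $v_s=\beta v$ and the Luttinger parameter is $K=1/(2\beta)$. We show below that near a gapless momentum $k_0$, for $v_s|q|<\omega\ll v\kappa$,

$$S(k_0+q,\omega)\simeq\frac{w(k_0)\,\mathcal C}{4\pi v_s\Gamma(K)^2}\left(\frac{\omega^2-v_s^2q^2}{4v_s^2\kappa^2}\right)^{K-1}.\tag{10}$$

The interference factors are

$$\boxed{\;w(\pm2\pi n)=\frac{\cos^2\pi M}{\cos^2\pi n},\qquad w(\pi\pm2\pi n)=\frac{\sin^2\pi M}{\sin^2\pi n}\;}\tag{11}$$

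and, with $\gamma_E$ Euler's constant,

$$\mathcal C=\left[\frac{e^{\gamma_E}(1+\beta)}4\right]^2\left[\frac{(1+\beta)^2}{2\beta e^{\gamma_E}}\right]^{2K}.\tag{12}$$

These formulas describe the fate of the modes.

1. **Extinctions.** The mode at $2\pi n$ diverges at threshold, since $K<1$. This singularity disappears whenever $M$ is half an odd integer. The partner at $\pi+2\pi n$ goes dark whenever $M$ is an integer. Each extinction occurs about $n$ times across the SS.
2. **Fading.** The envelope $\kappa^{2-2K}$ decreases toward zero as $t\to t_c$.
3. **Revival.** In the SF, the singularity at $2\pi n$ grows again while that of the partner is absent.

At $M=n$, where one sublattice is empty, both factors in Eq. (11) equal one. Although that point lies outside the range of the derivation, the formula thus reproduces the $\pi$-periodic spectrum of Ref. [1].

### B. Continuum theory

Introduce the integer heights $h_x=\sum_{j\le x}n_j$. Let $\varphi_e$ and $\varphi_o$ be the smooth parts of $h_x-n(x+\frac12)$ on even and odd bonds. They are the bosonization fields of the two chains, whose densities are $\nu+2\partial_x\varphi_{e,o}$. Their difference $\phi=\varphi_e-\varphi_o$ is the staggered density. Write

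$$\varphi_{e,o}=\varphi\pm\phi/2,\qquad\phi=M+2\chi .$$

For uniform $\phi$ the chains are free. To leading order in $1/n$, their energy per site is

$$\mathcal E=gY^2-\frac{tY}2\big[c(\nu+2\partial_x\varphi_e)+c(\nu+2\partial_x\varphi_o)\big],\qquad Y=\sqrt{n^2-\phi^2}.\tag{13}$$

To see which terms matter, expand the Bose factors in Eq. (3). A term with $j$ powers of $\chi$ or $\tilde\sigma$ has a coefficient of order $Jn^{-j}$. If its scaling dimension is $d$, its strength at the length $n$ is $n^{2-j-d}$. The field $\chi$ has dimension zero, up to logarithms.

Terms linear in $\chi$ fix $M$, and they vanish because we expand about its exact value. Apart from total derivatives, the only other perturbations with $j+d\le2$ are $\chi^2$ and $\chi\,\partial_x\varphi$. Couplings to a current are excluded by time reversal. Both coefficients follow from Eq. (13), which is exact at this order for uniform fields. Band curvature, cubic terms and interchain backscattering are smaller by $1/n$, up to logarithms.

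In the SS, stationarity gives $2gY=tc(\nu)$, and $\delta Y=-2M\chi/Y$. The quadratic part of Eq. (13) is

$$g\,\delta Y^2-4t\cos(\pi\nu)\,\delta Y\,\partial_x\varphi+\frac{\pi v}2\big[(\partial_x\varphi_e)^2+(\partial_x\varphi_o)^2\big].$$

Adding the kinetic terms of the free chains and using coordinates $\mathbf r=(x,v\tau)$, we obtain the Euclidean action

$$\mathcal S=\pi\int d^2r\,\big[(\nabla\varphi)^2+(\nabla\chi)^2+\kappa^2\chi^2+2\kappa\lambda\,\chi\,\partial_x\varphi\big],\tag{14}$$

with $\lambda=\cot\pi\nu$ and $\kappa$ as tabulated. In the SF, expansion about $\phi=0$ gives $\pi v\kappa^2=4[tc(\nu)/2n-g]$ and $\lambda=0$. In both phases $\beta^2=1-\lambda^2$.

For $\lambda=0$, Eq. (14) is the bosonized two-flavor Schwinger model [9]. Its two branches in general are

$$\omega^2/v^2=q^2+\kappa^2/2\pm\sqrt{\kappa^4/4+\lambda^2\kappa^2q^2}.$$

They are a phonon of velocity $\beta v$ and an amplitude mode with gap $v\kappa$. At rational $\nu\ne1/2$, umklapp terms $\cos2\pi j\varphi$ require $j\ge3$. Their dimension $j^2K$ exceeds two, so they are irrelevant.

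### C. Density correlations

The identity $1-2\sigma_x=(-1)^me^{i\pi(h_{x-1}+h_{x+1})}$ and reflection symmetry fix the phase of the oscillating part of $\sigma_x$. The free-fermion correlation fixes its size. Up to an overall sign, it is

$$\frac2\pi\cos2\pi\big[n(x+\tfrac12)+\varphi-(-1)^x\phi/2\big].$$

Here $e^{2\pi i\varphi_{e,o}}$ are normalized to have correlation $r^{-2}$ at distances $1\ll r\ll1/\kappa$. Solving $n_x+n_{x+1}=m+\sigma_x$ gives the oscillating part of the boson density:

$$n_x\big|_{\rm osc}=\pm\frac1\pi\left[\frac{\cos\pi\phi}{\cos\pi n}+(-1)^x\frac{\sin\pi\phi}{\sin\pi n}\right]\cos2\pi(nx+\varphi).\tag{15}$$

The operators $e^{2\pi i\varphi_e}$ and $e^{2\pi i\varphi_o}$ create phase slips on adjacent bonds. Their relative phase is $2\pi$ times the excess charge on the site between them. In Ref. [6], the analogous relative field is locked by cosine terms. Here it is held at the continuously varying value $M$.

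It remains to compute $G_{ab}(\mathbf r)=\langle e^{2\pi i\varphi_a(\mathbf r)}e^{-2\pi i\varphi_b(0)}\rangle$. For momentum $\mathbf p=p(\cos\theta,\sin\theta)$, put $u=1-\lambda^2\cos^2\theta$. Equation (14) gives the propagator

$$\langle|\varphi_e(\mathbf p)|^2\rangle=\frac{2p^2+\kappa^2}{2\pi p^2(p^2+\kappa^2u)}.$$

Subtracting the free propagator $1/\pi p^2$ yields

$$\ln(r^2G_{ee})=\int_0^{2\pi}\frac{d\theta}{2\pi}\Big(2-\frac1u\Big)\int_0^\infty\frac{dp}p\,\frac{\kappa^2u}{p^2+\kappa^2u}\,(1-\cos\mathbf p\cdot\mathbf r).$$

For $\kappa r\gg1$, the inner integral tends to $\Lambda=\gamma_E+\ln(\kappa\sqrt u\,|\hat{\mathbf p}\cdot\mathbf r|)$. With $R^2=x^2+v_s^2\tau^2$, the two angular averages are

$$\overline\Lambda=\ln\frac{e^{\gamma_E}(1+\beta)\kappa r}4,\qquad\overline{\Lambda/u}=\frac1\beta\ln\frac{2\beta e^{\gamma_E}\kappa R}{(1+\beta)^2}.$$

Both use $\overline{\ln(a^2\cos^2\theta+\sin^2\theta)}=2\ln\frac{1+a}2$. The second also uses the substitution $\tan\theta'=\beta^{-1}\tan\theta$, for which $d\theta'=\beta\,d\theta/u$. Therefore

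$$G_{ee}=G_{oo}\simeq\mathcal C\,\kappa^2(\kappa R)^{-2K}.$$

The correlation $\langle\chi(\mathbf r)\varphi(0)\rangle$ is odd in $x$ and is $O(1/\kappa r)$ at large distance, while $\langle\chi\chi\rangle$ also decays. Hence $G_{eo}\simeq e^{2\pi iM}G_{ee}$, and $\phi$ may be replaced by $M$ in Eq. (15). This gives Eq. (11). Equation (10) follows because the spectral function of $R^{-2K}$ is

$$\frac\pi{v_s\Gamma(K)^2}\left(\frac{\omega^2-v_s^2q^2}{4v_s^2}\right)^{K-1},\qquad\omega>v_s|q|.$$

Reflection about a site keeps the two amplitudes in Eq. (15) real. Small corrections can therefore move their zeros but cannot remove them. At a zero, only weaker derivative terms survive.

The expansion is controlled at fixed $t/t_c\ne1$. It does not cover the critical region [7], or the region $n-M=O(1)$.

## V. Low fillings

### A. Effective spin-1/2 model

Let $g>0$, $m\ge1$ and $t\to0$. By Eq. (3), the classical ground states have one empty sublattice and $m$ or $m+1$ bosons on each remaining site. A hop $(a,0,b)\to(a-1,1,b)$ has squared amplitude $t^2a$ and costs

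$$D(a,b)=V(a+b-1)-U(a-1).$$

At second order, the pair $(a,b)$ acquires the energy $-t^2[a/D(a,b)+b/D(b,a)]$. The extra boson moves with amplitude $-(m+1)t^2/D(m+1,m)$, where $D(m+1,m)=2mg$. Up to conserved terms,

$$H_{\rm eff}=-\frac{(m+1)t^2}{2mg}\sum_j\big(S_j^+S_{j+1}^-+\mathrm{h.c.}-2\Delta\,S_j^zS_{j+1}^z\big),$$

$$\Delta=1-\frac{2mg}{m+1}\left[\frac m{D(m,m)}+\frac{m+1}{D(m+1,m+1)}-\frac m{D(m,m+1)}\right].\tag{16}$$

For $m=2$ this is the model of Ref. [1], except that the transverse coupling is twice the one given there. Since $D(m,m+1)>D(m,m)$, we always have $\Delta<1$. The Ising regime suggested in Ref. [1] for $V$ close to $U/2$ is therefore absent at this order.

We have $\Delta\to1$ as $g\to0$, and $\Delta\to-1/[(m+1)(4m^2-1)]$ as $V\to\infty$. There is thus a value $V_*>U/2$ at which $\Delta=0$.

### B. An unavoidable extinction

Thread the ring with flux $\pi$, so that $B_x=e^{i\pi/L}a_{x+1}^\dagger a_x+\mathrm{h.c.}$ Let $I$ be the reflection $x\to-x$. The operator $\mathcal R=WI$ is Hermitian and unitary, and it commutes with $H$ and $n_0$.

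Let $\Psi$ be a normalized lowest eigenvector in the zero-momentum sector. Using $\Omega$ as a trial state shows that it lies within $\pi^2tn/L$ of the ground state energy. Its partner $\Psi'=\mathcal R\Psi$ has the same energy and momentum $2\pi n$. The gapless mode is now an exact degeneracy, and its density amplitude

$$A=\langle\Psi'|\rho_{2\pi n}|\Psi\rangle=L\,\langle\Psi|\mathcal R\,n_0|\Psi\rangle$$

is real and independent of the phase of $\Psi$.

**Theorem 2.** *Let $L\ge6$ be even and $2n$ noninteger, with $\lfloor n+\frac12\rfloor$ odd. Fix $U>0$. There is $t_0(L,N)>0$ such that every continuous path in the $(t,V)$ plane from $(t_1,V_*)$ to $(t_2,0)$, with $0<t_1,t_2<t_0$, contains a point at which $A=0$ for some $\Psi$.*

**Proof.** First consider free hard-core bosons on a ring of $\ell$ sites, above a background of $p$ bosons per site. Their number is $r=N-p\ell$, with $0<r<\ell$.

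At flux $\pi$, the two lowest states are the symmetric Fermi sea $\Phi=c_{k_1}^\dagger\cdots c_{k_r}^\dagger|0\rangle$ and the sea shifted by one level. Only $\Phi$ has zero momentum, and $I\Phi=\Phi$. Including the phase from the background,

$$W\Phi=(-1)^{p(\ell-1)}c_{k_2}^\dagger\cdots c_{k_{r+1}}^\dagger|0\rangle .$$

Only the term $\ell^{-1}c_{k_1}^\dagger c_{k_{r+1}}$ of $n_0$ connects the two seas. Therefore

$$\ell\,\langle\Phi|\mathcal R\,n_0|\Phi\rangle=(-1)^{p(\ell-1)+r-1}=(-1)^{N-1+p}.\tag{17}$$

At $V=0$ and $t\to0$, first-order perturbation theory gives this model with $\ell=L$ and $p=\lfloor n\rfloor$. Hence $A\to(-1)^{N-1+\lfloor n\rfloor}$.

At $V=V_*$ and $t\to0$, Eq. (16) gives the same model on either sublattice, with $\ell=L/2$ and $p=m$. The state $\Psi$ tends to the equal superposition of the two crystals. Only the one occupying even sites contributes to $n_0$, so $A\to(-1)^{N-1+m}$.

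Since $m-\lfloor n\rfloor=\lfloor n+\frac12\rfloor$ is odd, the two limits have opposite signs.

At each point of the path, the values of $A$ on unit vectors of the lowest eigenspace form an interval. Suppose none of these intervals contains zero. Limits of lowest eigenvectors are lowest eigenvectors, so the set of points with a positive interval and the set with a negative interval are both closed. They are disjoint and nonempty, and they cover the path. This contradicts connectedness. ∎

The theorem includes all of $1/2<n<3/2$ with $n\ne1$. It also checks Eq. (11) independently: $\cos\pi M$ has exactly $\lfloor n+\frac12\rfloor$ zeros on $0<M<n$, which is the parity found in the proof.

At $n=5/4$, the filling used for the SS-SF scan in Ref. [1], the momenta $2\pi n$ and $\pi-2\pi n$ coincide. The two factors in Eq. (11) then add to a constant, so only the fading would be visible. The fillings $7/6$, $9/8$ and $13/12$ are better candidates for observing an extinction.

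## VI. Conclusions

We have proved that, at large filling and strong repulsion near $V=U/2$, the structure factor has the explicit limit (7), with gapless weight at $2\pi n$ on both sides of the SS-SF transition. Bosonization resolves the lowest frequencies and shows that this weight oscillates as $\cos^2\pi M$, fades at the transition, and returns in the superfluid. A vanishing peak in $S(k,\omega)$ therefore need not signal a gap.

Theorem 1 is asymptotic and does not establish long-range order at a fixed finite filling. Equations (10)–(12) rest on a $1/n$ expansion whose errors we have estimated but not bounded rigorously. Theorem 2 is exact at low filling, but its threshold $t_0$ depends on $L$, and it does not say in which phase the zero lies. Locating that zero in the thermodynamic limit remains open.
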